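\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[round, authoryear]{natbib}

\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newcommand \N {\mathbb{N}}
\newcommand \Pn {\mathrm{P}_n}
\newcommand \mcP {\mathcal{P}}
\newcommand \mcG {\mathcal{G}}
\newcommand \mcE {\mathcal{E}}
\newcommand \mbP {\mathbf{P}}
\newcommand \mbE {\mathbf{E}}
\newcommand \bx {\mathbf{x}}
\newcommand \by {\mathbf{y}}
\newcommand \bz {\mathbf{0}}
\newcommand \sd {\mathsf{d}}

\begin{document}

\begin{center}
\textbf{NECESSARY AND SUFFICIENT CONDITIONS FOR $\Xi$-COALESCENT
GENEALOGIES IN SUBDIVIDED POPULATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Taylor and V\'eber showed that the genealogy of a generalized island
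model converges to a $\Xi$-coalescent as the number of demes grows,
provided that for every sample size its generator splits into a fast
scattering part and a convergent slow part. We replace these hypotheses by
a single explicit condition which is necessary and sufficient, whatever the
number of demes, their size and the reproduction law. When the deme size
$N$ tends to infinity, the condition involves only the four transition
rates of a pair of lineages. When $N$ is fixed, samples of size $2N$ decide
the question, and samples of size $2N-1$ do not. We also identify the limit
and bound the error. Finally, we drop all symmetry between demes. If
parents are chosen independently given a random environment, and two
lineages forget their positions much faster than they meet, then every
limiting genealogy is a $\Xi$-coalescent.
\end{abstract}

\section{Introduction}
This article is concerned with neutral populations that are divided into
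demes and exposed to migration, local reproduction and mass extinction. The
ancestry of a sample then depends on where the ancestors lived.
Nevertheless, in many large populations geography affects the genealogy
only through a brief initial burst of mergers and through the parameters of
an unstructured coalescent. When this happens we say that the genealogy
\emph{collapses}. \citet{TV2009} gave sufficient conditions for collapse in
a broad class of island models, and showed that mass extinctions can
produce simultaneous multiple mergers in the limit. Our aim is to determine
exactly which island models collapse, and how many lineages must be
examined to find out.

\subsection{Two lineages in an island model}\label{section two}
Suppose that there are $D$ exchangeable demes of $N$ individuals each.
Backwards in time, two distinct lineages are either in different demes
(state $0$) or in the same deme (state $1$). They pass from $0$ to $1$ at
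some rate $\alpha$, they pass from $1$ to $0$ at some rate $\beta$, and in
state $i$ they merge at some rate $c_i$. Let $\lambda\leq\kappa$ be the
eigenvalues of
\begin{equation}\label{matrix B}
B=\begin{pmatrix}\alpha+c_0&-\alpha\\-\beta&\beta+c_1\end{pmatrix},
\qquad\mbox{and put}\qquad c=c_0+\frac{c_1}{D}.
\end{equation}
Then $1/\lambda$ is the time scale of coalescence, and $1/\kappa$ is the
time for which the pair remembers its initial state. Up to a factor of two,
$\kappa$ is the sum of the four rates and $c$ is the initial merger rate of
a uniformly sampled pair.

In Wright's island model with rare mass extinctions, $\alpha$ and $c_0$ are
smaller than $\beta+c_1$ by a factor of order $D$. Lineages spend nearly
all their time in distinct demes, and each gathering is resolved long
before the next one occurs. This is only one route to collapse. If
extinctions are frequent and demes are large, lineages may share demes for
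a positive fraction of the time, and be regrouped many times between
mergers. It may also be that no time scales separate, but that merger rates
hardly depend on location. Our criterion covers all of these situations.

\subsection{Exchangeable coalescents and separation of time scales}
Let $\Pn$ be the set of partitions of $[n]=\{1,\ldots,n\}$, and let $\bz$ be
the partition into singletons. Let $\Delta$ be the set of sequences
$x_1\geq x_2\geq\cdots\geq0$ with sum at most $1$, with the product
topology, and write $|x|_2^2=\sum_i x_i^2$. In an \emph{$x$-merger}, each
block independently receives colour $i$ with probability $x_i$ (and
otherwise no colour), and blocks of the same colour merge. Given a finite
measure $\Xi$ on $\Delta$, the $\Xi$-coalescent performs $x$-mergers with
$x\neq0$ at rate $\Xi(dx)/|x|_2^2$, and in addition merges each pair of
blocks at rate $\Xi(\{0\})$. By \citet{SCH2000}, every family of merger
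rates on $(\Pn)_{n\geq1}$ which treats blocks exchangeably and is
consistent under restriction arises from a unique $\Xi$. Two blocks merge
at total rate $\Xi(\Delta)$. \citet{MS2001} obtained these processes as the
continuous-time limits of unstructured Cannings models.

For subdivided populations, collapse has mostly been derived from an
expansion of the transition rates of the whole sample. This is the case for
strong migration limits \citep{NK2002,HOS2011}, for the scattering and
collecting phases of \citet{WAK1999}, and for diploid Cannings models
\citep{BLS2018}. General tools of this kind are given by \citet{MOH1998}
and \citet{MN2016}. The work closest to ours is that of \citet{TV2009}.
They assume that, for every sample size, the generator of the structured
genealogy is $r_D\Psi+\Gamma+o(1)$ with $r_D\to\infty$, where $\Psi$ merges
lineages within demes and scatters them, but never gathers them. Their
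Theorem 1.1 gives the convergence of the finite-dimensional distributions
at positive times, and their Proposition 2.1 shows that the limit is a
$\Xi$-coalescent. They also state a converse, which presupposes a fast
limit and a slow limit with at most one lineage per deme; we return to it
in Section \ref{section frequent}. Limits which retain the deme structure
are studied by \citet{MOH2024} and \citet{NEW2026}.

On tori, collapse has been proved for particular models
\citep{COX1989,BEV2010,HS2013}. On general graphs, \citet{OLI2013} gave
mixing conditions under which the full coalescence time of independent
random walks behaves as in Kingman's coalescent. Mass extinctions destroy
this independence, since a single event can move every lineage.

\subsection{Framework and main results}\label{section results}
A \textbf{population model} consists of a finite set $V$ of sites, each
holding one individual, a rate $r>0$ and a random map $F:V\to V$
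\citep[compare][]{AM2024}. Events occur at the points of a Poisson process
of rate $r$. At each event an independent copy of $F$ is drawn, and the
individual now at $x$ is, or descends from, the one previously at $F(x)$.
Changing the unit of time amounts to changing $r$.

Let $A_t(x)$ be the site of the ancestor of $x$ at time $t$ in the past.
For a sample $\bx\in V^n$, let $\mcG_t\in\Pn$ be the partition in which
$a\sim b$ when $A_t(x_a)=A_t(x_b)$. Put
$$h_t(x,y)=\mbP[A_t(x)=A_t(y)],$$
and extend $h_t$ bilinearly to signed measures on $V$. For a signed measure
on a finite set, $\|\cdot\|$ is half the $\ell^1$ norm, so that it gives the
total variation distance between laws. All limits are taken along a
sequence of models, whose index we omit.

\begin{defi}\label{defi collapse}
Let $\Xi$ be a probability measure on $\Delta$. A sequence of models
\textbf{collapses} to the $\Xi$-coalescent if the following hold.
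\begin{itemize}
\item[(C1)] For each $n$, there are laws $\mu_{\bx}$ on $\Pn$, depending on
the model and on $\bx\in V^n$, with the following property. For all
$0<t_1<\cdots<t_k$, the total variation distance between
$(\mcG_{t_1},\ldots,\mcG_{t_k})$ and the $\Xi$-coalescent with initial law
$\mu_{\bx}$, observed at the same times, tends to $0$ uniformly in $\bx$.
\item[(C2)] There are probability measures $\pi$ on $V$ such that
$h_t(\pi,\pi)\to1-e^{-t}$ for all $t>0$.
\end{itemize}
The sequence is \textbf{collapsible} if every subsequence has a further
subsequence which collapses to some $\Xi$-coalescent. It \textbf{collapses
for pairs} if (C2) and the case $n=2$ of (C1) hold.
\end{defi}

The law $\mu_{\bx}$ describes the initial burst of mergers. Condition (C2)
says that a well spread sample has no such burst. Without it, any model
would satisfy (C1) in a long enough unit of time.

An \textbf{island model} is a population model with $V=[D]\times[N]$ in
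which $\varphi F\varphi^{-1}$ has the law of $F$ for every permutation
$\varphi$ of $V$ that maps demes to demes. This includes the
Island--Cannings models of \citet[Section 2.1]{TV2009}. We assume that
$D,N\geq2$, and that $\lambda>0$, which means that any two lineages
eventually merge. Otherwise $D$, $N$, $r$ and the law of $F$ may vary
arbitrarily along the sequence.

For $k$ distinct sites $\bx$ and $\sigma\in\mathrm{P}_k\setminus\{\bz\}$,
let $w(\bx,\sigma)$ be the rate of events at which these individuals are
grouped by parent according to $\sigma$. Let $\omega_n$ be the maximum of
$|w(\bx,\sigma)-w(\by,\sigma)|$ over $2\leq k\leq n$ and all such
$\bx,\by,\sigma$. In particular $\omega_2=|c_1-c_0|$. Define
\begin{equation}\label{defi eps}
\varepsilon=\frac{\lambda+c}{\kappa^2}
\Big(|c_1-c_0|+\frac{\omega_{2N}}{N}\Big)+\frac1{ND},
\qquad\qquad
\eta=\frac{\lambda+c}{\kappa}+\frac1{ND}.
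\end{equation}
Neither quantity depends on the unit of time.

\begin{theo}\label{main}
Consider any sequence of island models.
\begin{itemize}
\item[(a)] The units of time can be chosen so that the sequence is
collapsible if and only if $\varepsilon\to0$. The suitable units are then
exactly those in which $\lambda\to1$. In these units, the whole sequence
collapses if and only if the ranked family frequencies
$|A_1^{-1}(v)|/(ND)$, $v\in V$, converge in law in $\Delta$.
\item[(b)] If $N\to\infty$, a sequence which collapses for pairs is
collapsible.
\item[(c)] If $N$ is fixed, a sequence which satisfies (C2), and (C1) for
$n\leq2N$, is collapsible. For every $N\geq2$, this becomes false if $2N$
is replaced by $2N-1$.
\end{itemize}
\end{theo}

We shall see that $c_0,c_1$ and $\omega_n$ are at most $\kappa$. Hence the
term $\omega_{2N}/N$ can be deleted from the criterion when $N\to\infty$.
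Moreover $\varepsilon\leq2\eta$, so that the two-lineage condition
$\eta\to0$ is always sufficient. Proposition \ref{prop rate} gives an error
bound of order $n^5\sqrt\eta$, uniformly over all island models.

Our second result says exactly when the description by scattering and
collecting phases is valid. Let $\mcP_t$ be the structured partition which
records $\mcG_t$ and which of its blocks have ancestors in a common deme.
By symmetry it is a Markov chain; call its generator $G$. Let $\Pi_n$ be
the set of states with at most one lineage per deme, identified with $\Pn$
when $D\geq n$. Let $\underline\zeta$ be the first state of $\Pi_n$ visited
by the chain started at $\zeta$, and define a generator on $\Pi_n$ by
\begin{equation}\label{trace rates}
\widehat Q(\chi,\chi')=\sum_{\zeta\neq\chi}G(\chi,\zeta)\,
\mbP[\,\underline\zeta=\chi'],\qquad\chi'\neq\chi.
\end{equation}

\begin{theo}\label{scattering}
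For a sequence of island models with $\lambda\to1$, the following are
equivalent.
\begin{itemize}
\item[(i)] The sequence is collapsible, and
$\max_{\bx}\mbP_{\bx}[\mcP_t\notin\Pi_n]\to0$ for all $n$ and $t>0$.
\item[(ii)] $D\to\infty$ and $\alpha+c_0=o(\beta+c_1)$.
\end{itemize}
Under these conditions, the whole sequence collapses if and only if
$\widehat Q$ converges for every $n$. The limit is then the generator of
the $\Xi$-coalescent, and one may take for $\mu_{\bx}$ the law of
$\underline{\mcP_0}$.
\end{theo}

Under the hypotheses of Taylor and V\'eber, $\alpha+c_0$ is bounded,
$\beta+c_1\to\infty$, and both factors in (\ref{trace rates}) converge.
Theorem \ref{scattering} therefore contains their theorem for every island
model whose limiting pair rate is positive. (Their statement also applies
to abstract chains which do not come from a population. We do not consider
those.)

Finally, let $V$ be any finite set, with no symmetry. Suppose that at each
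event a random stochastic matrix $K$ is drawn and that, given $K$, the
parents $F(x)$ are independent with laws $K(x,\cdot)$. This covers stepping
stone models on any graph, with fluctuating migration and with extinctions
of any shape. The event times and the matrices form the \emph{environment}.
Following \citet{LR2004}, the \textbf{two-point motion} is the Markov chain
on $V^2$ formed by two walks which move according to these matrices,
independently given the environment, and which do not merge when they meet.

\begin{theo}\label{geography}
A sequence of such models is collapsible in each of the following cases.
\begin{itemize}
\item[(a)] The two-point motion has a stationary law under which the mean
meeting time is $1$, and its total variation mixing time tends to $0$.
\item[(b)] The sequence collapses for pairs,
$\min_xr\,\mbE\big[1-\sum_yK(x,y)^2\big]\to\infty$, and
$\limsup\max_{x\neq y}h_1(x,y)<1$.
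\end{itemize}
\end{theo}

No reversibility is required, and nothing is assumed about three or more
lineages. The second hypothesis in (b) holds whenever, among other events
of any kind, each individual is replaced on its own at a rate tending
uniformly to infinity. Indeed, such a replacement can be proposed at twice
the rate and accepted with probability $1/2$.

The proofs rest on the positive definiteness of $h_t$, which lets two
lineages control the effect of location on a sample of any size. This is
explained in Section \ref{section construction}. Section
\ref{section convergence} proves the sufficiency part of Theorem
\ref{main}. Section \ref{section necessity} proves the necessity part and
Theorem \ref{scattering}, and Section \ref{section geography} proves
Theorem \ref{geography}. Section \ref{section examples} contains examples,
including the one which shows that $2N$ is optimal.

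\section{Construction of the limiting coalescents}\label{section construction}
In this section the population models are arbitrary.

\subsection{Dependence on the sampling locations}
Let $L_t(\bx)$ be the law of $\mcG_t$ for the sample $\bx$. For signed
measures on $V$, put
$$L_t(\nu_1,\ldots,\nu_n)=\sum_{\bx\in V^n}\nu_1(x_1)\cdots\nu_n(x_n)L_t(\bx),
\qquad
\mcE_t(\rho)=h_t(\rho,\rho)=\mbE\sum_{v\in V}\rho\big(A_t^{-1}(v)\big)^2.$$
The quadratic form $\mcE_t$ is nonnegative, and hence convex. When $\rho$
is the difference between the uniform laws on a deme and on the population,
it is proportional to the variance of local allele frequencies which
appears in Wright's $F_{ST}$.

\begin{lemm}\label{energy}
Let $\rho,\rho'$ have total mass zero. If $L_t$ has $n$ arguments and those
not displayed are probability measures, then
$$\|L_t(\ldots,\rho,\ldots)\|\leq\sqrt{n\,\mcE_t(\rho)},\qquad
\|L_t(\ldots,\rho,\ldots,\rho',\ldots)\|\leq
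2n\sqrt{\mcE_t(\rho)\mcE_t(\rho')}.$$
\end{lemm}
\begin{proof}
Condition on $A_t$ and on the individuals drawn from the probability
measures, and let $S$ be the set of their ancestors. Let $f,f'$ be the
images of $\rho,\rho'$ under $A_t$, so that $\mbE|f|_2^2=\mcE_t(\rho)$. Let
$\hat f$ be obtained from $f$ by lumping $V\setminus S$ into a single point
$*$. As $f$ has mass zero,
$$\sum_v|\hat f(v)|\leq2\sum_{v\in S}|f(v)|\leq2\sqrt{|S|}\,|f|_2.$$
In the first case the conditional signed measure on $\Pn$ is an image of
$\hat f$, and so its norm is at most $\sqrt n\,|f|_2$.

In the second case it is an image of $\hat f\otimes\hat f'$, once the cell
$(*,*)$ has been split according to whether the two ancestors coincide. The
splitting increases the $\ell^1$ norm by at most
$2|\sum_{v\notin S}f(v)f'(v)|\leq2|f|_2|f'|_2$. The norm is therefore at
most $(2|S|+1)|f|_2|f'|_2$, where $|S|\leq n-2$. We conclude in both cases
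by taking expectations and using the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A criterion for collapse}
Fix a probability measure $\pi$ on $V$ and put $R_t^n=L_t(\pi,\ldots,\pi)$.
This is the law of an $X_t$-merger of $n$ singletons, where $X_t\in\Delta$
is the ranked list of the masses $\pi(A_t^{-1}(v))$. Let $R_t$ be the
stochastic matrix on $\Pn$ which merges $k$ blocks according to $R_t^k$.
Let $\bx(s)$ list the distinct ancestors of the sample at time $s$, in the
order of the blocks, and define
$$\sd_n(s,t)=\max_{\bx\in V^n}
\mbE_{\bx}\big\|L_t(\bx(s))-R_t^{|\mcG_s|}\big\|.$$
Events in disjoint time intervals are independent. By induction on $k$,
\begin{equation}\label{chain}
\big\|\mbP_{\bx}[(\mcG_{t_1},\ldots,\mcG_{t_k})\in\cdot\,]-
L_{t_1}(\bx)\otimes R_{t_2-t_1}\otimes\cdots\otimes R_{t_k-t_{k-1}}\big\|
\leq\sum_{i<k}\sd_n(t_i,t_{i+1}-t_i),
\end{equation}
where the product denotes the law of the Markov chain with the given
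initial law and transition matrices.

\begin{prop}\label{criterion}
Suppose that $\pi$ satisfies (C2), and that $\sd_n(s,t)\to0$ for all $n$
and all $s,t>0$. Then the sequence is collapsible. The whole sequence
collapses if and only if $R_1$ converges for every $n$, or equivalently
$X_1$ converges in law. In that case $R_t\to e^{tQ}$, where $Q$ is the
generator of the limiting coalescent.
\end{prop}
\begin{proof}
Draw an infinite i.i.d.\ sample from $\pi$. From any subsequence we can
extract one along which the array of pairwise coalescence times converges
in law. By (C2), each entry of the limit is exponential with mean $1$, and
in particular has no atoms. So $R_t$ converges to a matrix $R_t^*$ for all
$n$ and $t>0$, and $R_t^*\to I$ as $t\to0$.

Averaging (\ref{chain}) over the sample gives $R^*_{s+t}=R^*_sR^*_t$ in the
row of $\bz$. The other rows follow on replacing $n$ by the number of
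blocks. Thus $R_t^*=e^{tQ}$. The rates in $Q$ inherit exchangeability and
consistency from the laws $R_t^n$, so they are those of a $\Xi$-coalescent,
and $\Xi(\Delta)=1$.

To check (C1) along this subsequence, let $\mu_{\bx}$ minimize
$\|L_1(\bx)-\mu e^Q\|$ over laws $\mu$. Take any sequence of samples $\bx$.
From any further subsequence, extract one along which $L_{1/k}(\bx)$ has a
limit $\ell_k$ for every $k$. By (\ref{chain}),
$L_t(\bx)\to\ell_ke^{(t-1/k)Q}$ whenever $t>1/k$. If $\mu$ is a limit point
of $(\ell_k)$, it follows that $L_t(\bx)\to\mu e^{tQ}$ for all $t>0$. Since
$e^Q$ is invertible, $\mu_{\bx}\to\mu$. By (\ref{chain}) again, the
distance in (C1) tends to $0$. The samples and the subsequence were
arbitrary, and so (C1) holds.

The matrix $Q$ is triangular when partitions are ordered by their number of
blocks. Its spectrum is real, so $Q$ is the principal logarithm of $e^Q$.
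If $R_1$ converges, all subsequences thus give the same $Q$, and the
argument above applies to the whole sequence. Conversely, suppose that the
whole sequence collapses, with generator $Q'$. Averaging (C1) over the
sample shows that each subsequential $Q$ satisfies
$\delta_{\bz}e^{tQ}=\mu e^{tQ'}$ for some law $\mu$ and all $t>0$. Then
$\mu=\delta_{\bz}$ and, as $n$ is arbitrary, $Q=Q'$. Hence $R_t\to e^{tQ'}$.

Lastly, Kingman's correspondence between laws on $\Delta$ and laws of
exchangeable partitions of $\N$ is a homeomorphism
\citep[Section 2.3]{BER2006}. So $R_1$ converges for all $n$ exactly when
$X_1$ converges in law.
\end{proof}

\section{Convergence of the genealogies of island models}\label{section convergence}
In this section and the next, $\pi$ is uniform on $V$ and $\pi_d$ is
uniform on deme $d$. We write $M=ND$.

\subsection{Estimates for two lineages}
The diagonal entries of $B$ lie in $[\lambda,\kappa]$, because its
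characteristic polynomial equals $-\alpha\beta$ at each of them. In
particular all four rates are at most $\kappa$, and
$\omega_n\leq\max(c_0,c_1)\leq\kappa$. The spectral radius of the
nonnegative matrix $\kappa I-B$ lies between its row sums, so $\lambda$
lies between $c_0$ and $c_1$. Also,
\begin{equation}\label{det}
\lambda\kappa=\det B\geq(\alpha+c_0)c_1.
\end{equation}
We have $e^{-tB}=e^{-\lambda t}I+g(t)(\lambda I-B)$, where
$$g(t)=\int_0^te^{-\lambda(t-u)-\kappa u}du\leq
\min\{1/\kappa,\ te^{-\lambda t}\}.$$
For a pair started in state $i$, let $q_i(t)$ be the probability of not
having merged by time $t$, and let $p_i(t)$ be the probability of being in
state $1$ at that time. Then
\begin{equation}\label{pair}
q_i(t)=e^{-\lambda t}+(\lambda-c_i)g(t),\quad p_0(t)=\alpha g(t),\quad
p_1(t)=e^{-\kappa t}+(\alpha+c_0-\lambda)g(t).
\end{equation}
Hence $p(t)=\max_ip_i(t)$ is at most $e^{-\kappa t}+(\alpha+c_0)/\kappa$.
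For a uniform pair,
\begin{equation}\label{uniform pair}
1-h_t(\pi,\pi)=\Big(1-\frac1M\Big)e^{-\lambda t}+b\,g(t),\qquad
b=\Big(1-\frac1D\Big)(\lambda-c_0)+\frac{N-1}{M}(\lambda-c_1).
\end{equation}
Observe that
\begin{equation}\label{bounds b}
|b|\leq\omega_2\qquad\mbox{and}\qquad-c\leq b\leq\lambda-c/2.
\end{equation}
Finally, $h_t(\pi_d,\pi)=h_t(\pi,\pi)$ by symmetry, and so
\begin{equation}\label{theta}
\mcE_t(\pi_d-\pi)=\Big(1-\frac1D\Big)
\Big(q_0(t)-\Big(1-\frac1N\Big)q_1(t)\Big)\leq\theta,
\qquad\mbox{where }\ \theta=\frac{\omega_2}{\kappa}+\frac1N\leq\frac32.
\end{equation}

\subsection{Sufficiency of the condition}
We state three lemmas, deduce the sufficiency part of Theorem \ref{main},
and then prove the lemmas. The first one says that lineages cannot be
crowded into small demes without merging.

\begin{lemm}\label{crowding}
In every island model, $(\alpha+c_0)/N\leq2c+2\kappa/M$.
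\end{lemm}

\begin{lemm}\label{defect}
In every island model, if the $n$ sites in $\bx$ lie in distinct demes,
then $\|L_t(\bx)-R_t^n\|\leq n^5\theta/D$. Moreover, for all $n$ and
$s,t>0$,
$$\sd_n(s,t)\leq n^5\min\big\{2\theta,\ 2e^{-\kappa s}+4\eta\big\}.$$
\end{lemm}

\begin{lemm}\label{twoN}
If $N$ is fixed, $D\to\infty$ and $\omega_{2N}\to0$, then $\sd_n(s,t)\to0$
for all $n$ and $s,t>0$.
\end{lemm}

\begin{proof}[Proof of Theorem \ref{main}(a), sufficiency]
Suppose that $\varepsilon\to0$ and $\lambda\to1$. By (\ref{bounds b}),
$$|b|\,g(t)\leq\min\{\omega_2,\lambda+c\}/\kappa\leq\sqrt\varepsilon.$$
Since $M\to\infty$, (\ref{uniform pair}) gives (C2). By Proposition
\ref{criterion}, which also yields the statement about family frequencies,
it remains to show that $\sd_n(s,t)\to0$. Passing to subsequences, we need
only treat three cases.

If $(\lambda+c)/\kappa\to0$, then $\eta\to0$ and $\kappa\to\infty$, and
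Lemma \ref{defect} applies.

If $(\lambda+c)/\kappa\geq\gamma>0$ and $N\to\infty$, then
$\omega_2/\kappa\to0$. So $\theta\to0$, and Lemma \ref{defect} applies
again.

If $(\lambda+c)/\kappa\geq\gamma>0$ and $N$ is fixed, then $D\to\infty$ and
$\omega_2\leq\omega_{2N}=o(\kappa)$. As $c\leq2(\lambda+\omega_2)$, we get
$\gamma\kappa\leq3\lambda+o(\kappa)$. Hence $\kappa$ is bounded,
$\omega_{2N}\to0$, and Lemma \ref{twoN} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crowding}]
Put $O_v=|F^{-1}(v)|$, and let $O_d$ be the sum of the $O_v$ over deme $d$.
The sum $\sum_v(O_v-1)^2=\sum_vO_v^2-M$ counts the ordered pairs of
distinct individuals with a common parent. The sum
$\sum_d(O_d-N)^2=\sum_dO_d^2-DN^2$ is the number of ordered pairs which $F$
brings into a common deme, minus the number which it separates. Therefore
\begin{align*}
r\,\mbE\sum_v(O_v-1)^2&=M\big[(M-N)c_0+(N-1)c_1\big],\\
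r\,\mbE\sum_d(O_d-N)^2&=M\big[(M-N)(\alpha+c_0)-(N-1)\beta\big].
\end{align*}
By the Cauchy--Schwarz inequality within each deme, the second quantity is
at most $N$ times the first. Dividing by $MN(M-N)$ gives
$$\frac{\alpha+c_0}{N}\leq c_0+\frac{c_1}{D-1}+\frac{\beta}{N(D-1)},$$
and we conclude using $D-1\geq D/2$ and $\beta\leq\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{defect}]
Let $d_1,\ldots,d_n$ be demes, not necessarily distinct, and put
$\rho_d=\pi_d-\pi$. We have
$$L_t(\pi_{d_1},\ldots,\pi_{d_n})-R_t^n=\sum_{i=1}^n
L_t(\pi_{d_1},\ldots,\pi_{d_{i-1}},\rho_{d_i},\pi,\ldots,\pi).$$
Telescope each summand in the same way in its first $i-1$ arguments. This
produces $n$ terms of the form
$L_t(\pi,\ldots,\pi,\rho_{d},\pi,\ldots,\pi)$, and $\binom n2$ terms in
which two arguments are of the form $\rho_d$ and the others are probability
measures. A term of the first kind does not depend on $d$, by symmetry, and
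so it vanishes because $\sum_d\rho_d=0$. By Lemma \ref{energy} and
(\ref{theta}),
\begin{equation}\label{product}
\|L_t(\pi_{d_1},\ldots,\pi_{d_n})-R_t^n\|\leq n^3\theta.
\end{equation}

Let $\bx$ consist of distinct sites, lying in demes $d_1,\ldots,d_n$.
Except with probability at most $\binom n2/N$, a sample from
$\pi_{d_1}\otimes\cdots\otimes\pi_{d_n}$ has distinct entries, and is then
the image of $\bx$ under a symmetry of the model. Hence
$\|L_t(\bx)-R^n_t\|\leq2n^3\theta$.

If the sites lie in distinct demes, then
$L_t(\bx)=L_t(\pi_{d'_1},\ldots,\pi_{d'_n})$ for all distinct
$d'_1,\ldots,d'_n$. Now $R_t^n$ is the average of the right-hand side over
all of $[D]^n$, and a fraction at most $\binom n2/D$ of these tuples
contain a repetition. By (\ref{product}), each of those contributes a law
within $2n^3\theta$ of $L_t(\bx)$. This proves the first assertion.

At time $s$, the ancestors of any sample lie in distinct demes except with
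probability at most $\binom n2p(s)$. The last two bounds thus give
$$\sd_n(s,t)\leq n^5\theta\,\big(p(s)+1/D\big),$$
which is at most $2n^5\theta$. For the other estimate, we use the bound on
$p(s)$, the inequality $\omega_2\leq c_0+c_1$, (\ref{det}) and Lemma
\ref{crowding}:
\begin{align*}
\theta\Big(p(s)+\frac1D\Big)
&\leq2e^{-\kappa s}+\frac{(\alpha+c_0)(c_0+c_1)}{\kappa^2}
+\frac{c_0+c_1}{\kappa D}+\frac{\alpha+c_0}{\kappa N}+\frac1M\\
&\leq2e^{-\kappa s}+\frac{c_0+\lambda}{\kappa}+\frac c\kappa
+\Big(\frac{2c}{\kappa}+\frac2M\Big)+\frac1M
\ \leq\ 2e^{-\kappa s}+4\eta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{twoN}]
Let $n\leq2N\leq D$, and let $Q^\circ$ be the generator on $\Pn$ whose
merger rates are those of lineages in distinct demes. If $\bx$ consists of
$n$ distinct sites, the forward equation gives
$\|\frac{d}{dt}L_t(\bx)-L_t(\bx)Q^\circ\|\leq C_n\omega_{2N}$, where $C_n$
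depends only on $n$. By Duhamel's formula,
\begin{equation}\label{small samples}
\|L_t(\bx)-\delta_{\bz}e^{tQ^\circ}\|\leq C_nt\,\omega_{2N}\to0.
\end{equation}

Fix $t$. From any subsequence, extract one along which the partition of
$[D]\times[N]$ by ancestor at time $t$ converges in law, on every finite
set, to a random partition $\sim$ of $\N\times[N]$. Its law is invariant
under permutations of the demes. By (\ref{small samples}), for $n\leq2N$
the partition that it induces on $n$ distinct sites has a law which does
not depend on these sites. We claim that this holds for every $n$.

As in the proof of Kingman's theorem by \citet{ALD1985}, give the blocks
independent uniform labels in $[0,1]$, and let $Z_{d,i}$ be the label of
the block of $(d,i)$. By de Finetti's theorem, the vectors
$(Z_{d,i})_{i\leq N}$, $d\in\N$, are i.i.d.\ given a random law $m$ on
$[0,1]^N$. Let $m_J$ be its marginal on $J\subset[N]$, and put
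$\nu=m_{\{1\}}$. For two laws on the same space, let
$\langle\mu,\mu'\rangle=\sum_z\mu\{z\}\mu'\{z\}$ be the probability that
independent draws from them coincide. Then
\begin{align*}
\mbE\langle m_J,m_J\rangle&=\mbP[(1,i)\sim(2,i)\mbox{ for all }i\in J],\\
\mbE\langle m_J,\nu^{\otimes J}\rangle&=
\mbP[(1,i)\sim(1+i,1)\mbox{ for all }i\in J],\\
\mbE\langle\nu^{\otimes J},\nu^{\otimes J}\rangle&=
\mbP[(i,1)\sim(N+i,1)\mbox{ for all }i\in J].
\end{align*}
Each event concerns $|J|$ disjoint pairs of sites, and $2|J|\leq2N$, so the
three probabilities are equal. It follows that
$\mbE\sum_z(m_J\{z\}-\nu^{\otimes J}\{z\})^2=0$.

Put $Y_x=Z_x$ if $Z_x$ is an atom of $\nu$, and $Y_x=*$ otherwise. We have
shown that almost surely, for all $J$ and all atoms $z_i$ of $\nu$,
$$\mbP[Y_{d,i}=z_i\mbox{ for all }i\in J\mid m]=\prod_{i\in J}\nu\{z_i\}.$$
By inclusion--exclusion, these probabilities determine the conditional law
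of $(Y_{d,i})_{i\leq N}$. Thus all the $Y_x$, $x\in\N\times[N]$, are
i.i.d.\ given $m$. For $x\neq y$, the event $\{Y_x=Y_y\neq*\}$ is almost
surely contained in $\{x\sim y\}$, and both have probability
$\mbE\langle\nu,\nu\rangle$. They therefore coincide almost surely, which
proves the claim.

Any $n$ distinct sites can be moved into $[n]\times[N]$ by a symmetry, so
the corresponding laws $L_t(\bx)$ converge uniformly to a common limit. The
law $R_t^n$ is within $n^2/M$ of a mixture of them. Hence
$\|L_t(\bx)-R_t^n\|\to0$ uniformly over such $\bx$, for every $n$, and the
lemma follows.
\end{proof}

\subsection{An error bound}
The next result concerns a single model. We do not claim that its exponents
are optimal.

\begin{prop}\label{prop rate}
Take an island model with $\lambda=1$ and $\eta\leq1$. Put
$\delta=\sqrt\eta$ and
$$\Xi(dx)=\delta^{-1}|x|_2^2\ \mbP[X_\delta\in dx].$$
For every $n$, every $\bx\in V^n$ and $k\delta\leq T$, the law of
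$(\mcG_\delta,\mcG_{2\delta},\ldots,\mcG_{k\delta})$ is within
$7n^5T\sqrt\eta$, in total variation, of that of a $\Xi$-coalescent which
has law $L_\delta(\bx)$ at time $\delta$ and is observed at the same times.
\end{prop}
\begin{proof}
As $\kappa\geq\delta^{-2}$, we have
$e^{-\kappa\delta}\leq e^{-1/\delta}\leq\eta$. Lemma \ref{defect} gives
$\sd_n(s,\delta)\leq6n^5\eta$ for $s\geq\delta$. By (\ref{uniform pair})
and (\ref{bounds b}), $h_\delta(\pi,\pi)\leq\delta+\eta\leq2\delta$. So the
rows of $H=R_\delta-I$ have $\ell^1$ norm at most $2n^2\delta$. The
$\Xi$-coalescent has generator $H/\delta$, and
$$e^H-R_\delta=\int_0^1(1-u)H^2e^{uH}du.$$
Corresponding rows of $e^H$ and $R_\delta$ are thus within $n^4\eta$ in
total variation. By (\ref{chain}), the total error is at most
$7n^5\eta k\leq7n^5T\sqrt\eta$.
\end{proof}

\section{Necessary conditions for collapse}\label{section necessity}
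\subsection{Necessity of the condition}
\begin{prop}\label{necessity}
Suppose that a sequence of island models collapses for pairs. Then the
uniform law satisfies (C2), $M\to\infty$ and $\lambda\to1$. If in addition
$N\to\infty$, or $N$ is fixed and (C1) holds for $n\leq2N$, then
$\varepsilon\to0$.
\end{prop}
\begin{proof}
By (C1), $\limsup\max_iq_i(t)\leq e^{-t}$. Let $\pi'$ satisfy (C2). The
uniform law $\pi$ is the average of the images of $\pi'$ under the
symmetries, so $h_t(\pi,\pi)\leq h_t(\pi',\pi')$ by convexity. Since
$1-h_t(\pi,\pi)\leq\max_iq_i(t)$, both sides of this last inequality
converge to $e^{-t}$. As $h_t(\pi,\pi)\geq1/M$ for every $t$, we get
$M\to\infty$. By (\ref{pair}),
$$e^{-\lambda t}\leq\max_iq_i(t)\leq(1+\lambda t)e^{-\lambda t}.$$
These inequalities hold for all $t$, so the only possible limit point of
$\lambda$ in $[0,\infty]$ is $1$.

To prove that $\varepsilon\to0$, we may assume that $\kappa$ either tends
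to infinity or is bounded. In the first case $\kappa g(t)\to e^{-t}$, and
(\ref{uniform pair}) forces $b/\kappa\to0$. By (\ref{bounds b}),
$c/\kappa\to0$, and so $\varepsilon\leq2\eta\to0$.

Now let $\kappa$ be bounded, and let $n$ be a sample size for which (C1)
holds, with generator $Q$. Each jump of $\mcP$ changes the state of some
pair, so its jump rates are at most $\binom n2\kappa$. For $n$ distinct
sites $\bx$ and $\sigma\neq\bz$, it follows that
$$L_t(\bx)(\sigma)=t\,w(\bx,\sigma)+O(t^2),$$
uniformly along the sequence. Choose such a sample in each model, and a
subsequence along which $\mu_{\bx}\to\mu$ and $w(\bx,\cdot)\to w_*$. Then
$(\mu e^{tQ})(\sigma)=t\,w_*(\sigma)+O(t^2)$ for all $\sigma\neq\bz$. Hence
$\mu=\delta_{\bz}$ and $w_*(\sigma)=Q(\bz,\sigma)$, whatever the samples.
This shows that $\omega_2\to0$, and that $\omega_{2N}\to0$ when $N$ is
fixed. When $N\to\infty$, we have $\omega_{2N}/N\leq\kappa/N\to0$. Since
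$(\lambda+c)/\kappa^2\leq3/\lambda$, we obtain $\varepsilon\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
If the sequence is collapsible, every subsequence has a further one which
collapses and along which $N$ is fixed or tends to infinity. Proposition
\ref{necessity} then gives $\lambda\to1$ and $\varepsilon\to0$, which
completes (a). Part (b) and the first assertion of (c) follow from
Proposition \ref{necessity} and (a). The second assertion of (c) is proved
in Section \ref{section parity}.
\end{proof}

\subsection{Scattering and collecting phases}
To identify the limit we use the trace of $\mcP$ on $\Pi_n$, a device
familiar from metastability \citep{BL2010}.

\begin{proof}[Proof of Theorem \ref{scattering}]
Since $\kappa$ lies between the larger diagonal entry of $B$ and their sum,
(ii) says that $D\to\infty$ and $(\alpha+c_0)/\kappa\to0$. If this holds,
then $\kappa\to\infty$ and $\eta\to0$, because $\lambda\leq\alpha+c_0$ and
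$c\leq c_0+\kappa/D$. Also $p(t)\to0$, and so (i) holds.

Conversely, (i) gives $p(t)\to0$. Both terms of $p_1(t)$ in (\ref{pair})
are nonnegative, so $\kappa\to\infty$ and then $(\alpha+c_0)/\kappa\to0$.
By the Cauchy--Schwarz inequality, the ancestors of two uniform individuals
lie in the same deme with probability at least $1/D$. Thus
$1/D\leq p(t)+h_t(\pi,\pi)$ for every $t$, and $D\to\infty$.

Assume now that (i) and (ii) hold. A pair started in state $i$ spends a
mean total time $(B^{-1})_{i1}$ in state $1$. The total time $S$ that
$\mcP$ spends outside $\Pi_n$ therefore satisfies
$$\mbE_{\bx}[S]\leq\binom n2\frac{\alpha+c_0}{\lambda\kappa}\to0.$$
Deleting this time gives a Markov chain $\widehat\mcP$ on $\Pi_n$, with
generator $\widehat Q$ and initial state $\underline{\mcP_0}$. As a
partition, $\widehat\mcP_t$ lies between $\mcG_t$ and $\mcG_{t+S}$. So for
$t,u>0$, by (C1) for pairs along subsequences,
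$$\mbP_{\bx}[\widehat\mcP_t\neq\mcG_t]\leq\mbP_{\bx}[S>u]+
\mbP_{\bx}[\mcG_t\neq\mcG_{t+u}]\leq\binom n2u+o(1),$$
uniformly in $\bx$. As $u$ is arbitrary, the two processes agree at any
fixed positive time with probability tending to one.

Together with the first assertion of Lemma \ref{defect}, this gives
$e^{\widehat Q}-R_1\to0$. If $\widehat Q$ converges, so does $R_1$. If
$R_1\to e^Q$, then $\widehat Q\to Q$, since both generators have real
spectrum and the principal logarithm is continuous. The remaining
statements now follow from Proposition \ref{criterion}.
\end{proof}

\section{Populations with arbitrary geography}\label{section geography}
We turn to the setting of Theorem \ref{geography}. Let $(W_t)$ be the
two-point motion, and let $\tau$ be the time at which it first lies on the
diagonal. Until then it moves like two lineages, so that
$h_t(x,y)=\mbP_{(x,y)}[\tau\leq t]$. Both parts of the theorem follow from
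one criterion.

\begin{prop}\label{prop meeting}
The sequence is collapsible if, for all $s,t>0$,
\begin{equation}\label{meeting}
\max_{z\in V^2}\big|\mbP_z[W\mbox{ avoids the diagonal during }[s,s+t]]
-e^{-t}\big|\to0.
\end{equation}
\end{prop}
\begin{proof}
Let $\nu_x^u$ be the law at time $u$, given the environment, of a walk
started at $x$. By (\ref{meeting}) and the Markov property,
$\mbE[h_t(\nu_x^u,\nu_x^u)]\to1-e^{-t}$ uniformly in $x$, for all $u,t>0$.
A visit to the diagonal during $[s,t]$ implies $\tau\leq t$. Letting
$s\to0$, we obtain
$$\liminf\min_{x,y}h_t(x,y)\geq1-e^{-t}.$$
Fix a site $o$ and put $\pi=\mbE[\nu_o^1]$. By convexity,
$h_t(\pi,\pi)\leq\mbE[h_t(\nu_o^1,\nu_o^1)]$, and so $\pi$ satisfies (C2).
Expanding the quadratic form, and using the lower bound for the cross term,
we find
\begin{equation}\label{small energy}
\max_x\mbE\big[\mcE_t(\nu_x^u-\pi)\big]\to0\qquad\mbox{for all }u,t>0.
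\end{equation}

Let $0<u<t$, and let $\by$ consist of $k\leq n$ distinct sites. Until their
first merger, the lineages of $\by$ can be coupled with $k$ walks which are
independent given the environment. Hence
$$\big\|L_t(\by)-\mbE\big[L_{t-u}(\nu_{y_1}^u,\ldots,\nu_{y_k}^u)\big]\big\|
\leq\mbP_{\by}[\mcG_u\neq\bz].$$
Replace the arguments of $L_{t-u}$ by $\pi$ one at a time. By Lemma
\ref{energy} and (\ref{small energy}), the expectation is
$R^k_{t-u}+o(1)$, uniformly in $\by$. By (C2),
$\|R^k_{t-u}-R^k_t\|\leq\binom n2u+o(1)$. Taking $\by=\bx(s)$, we get
$$\sd_n(s,t)\leq\max_{\bx}\mbP_{\bx}[\mcG_s\neq\mcG_{s+u}]+\binom n2u+o(1)
\leq n^2u+o(1),$$
where the last step applies (\ref{meeting}) to each pair. As $u$ is
arbitrary, Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geography}]
We verify (\ref{meeting}) in each case.

(a) This is the exponential approximation of \citet{ALD1982}, and we
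include a short argument. Let $\pi^{(2)}$ be the stationary law. For each
$u>0$, the distance $\ell(u)=\max_z\|\mbP_z[W_u\in\cdot\,]-\pi^{(2)}\|$
tends to $0$. The diagonal can be reached from every state, so
$m=\max_z\mbE_z[\tau]$ is finite, and $1\leq m\leq u+1+\ell(u)m$. Thus
$m\to1$. The function $z\mapsto\mbE_z[\tau]$ has mean $1$ under
$\pi^{(2)}$, and so it is within $2(m-1)$ of $1$ in $L^1(\pi^{(2)})$.

Put $q(t)=\mbP_{\pi^{(2)}}[\tau>t]$ and $\phi(t)=\int_t^\infty q(u)du$. By
the Markov property,
$$\phi(t)=\mbE_{\pi^{(2)}}\big[\mbE_{W_t}[\tau];\ \tau>t\big],$$
and stationarity gives $|\phi-q|\leq2(m-1)$. Since $\phi'=-q$ and
$\phi(0)=1$, we get $q(t)\to e^{-t}$. The probability in (\ref{meeting}) is
within $\ell(s)$ of $q(t)$.

(b) By (C1), $\mbP_z[\tau>t]=a_ze^{-t}+o(1)$ for each $t>0$, uniformly over
$z$ off the diagonal. By the last hypothesis, there is a constant $a>0$
such that eventually all the $a_z$ exceed $2a$. Let $u\to0$ so slowly that
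$\mbP_z[\tau>u]=a_z+o(1)$ uniformly in $z$.

Call an excursion of $W$ from the diagonal \emph{long} if it lasts more
than $u$. Given the past, each excursion is long with probability at least
$a$. Given also that it is long, it lasts more than $t$ with probability
$e^{-t}+o(1)$, uniformly in its starting point. The lengths of the
successive long excursions therefore converge jointly to independent
exponential variables with mean $1$.

The chain leaves the diagonal at rate at least
$\varrho=\min_xr\,\mbE[1-\sum_yK(x,y)^2]$. So the time before the first
long excursion, and the time between two consecutive ones, have mean at
most $(u+1/\varrho)/a\to0$. For any sequence of starting points, the
probability in (\ref{meeting}) thus converges to the probability that a
Poisson process of rate $1$ has no point in $[s,s+t]$.
\end{proof}

\section{Examples}\label{section examples}
\subsection{Structure that is invisible to $2N-1$ lineages}\label{section parity}
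We adapt the classical parity construction of variables with limited
independence. Fix $N\geq2$ and let $D\to\infty$. At rate $2$, choose two
distinct sites $v_+,v_-$ uniformly, and a fair sign $\xi$. Independently in
each deme, give the individuals signs $Z_x$ which are uniform subject to
having product $\xi$. The parent of $x$ is $v_+$ or $v_-$ according to its
sign. This is an island model.

For $S\subset V$, the mean of $\prod_{x\in S}Z_x$ vanishes unless $S$ is
the union of an even number of whole demes. Hence any $2N-1$ signs are
independent and fair. The genealogy of any $2N-1$ distinct individuals is
therefore \emph{exactly} the $\Xi$-coalescent with
$\Xi=\delta_{(1/2,1/2,0,\ldots)}$. So (C2) holds, as does (C1) for
$n\leq2N-1$.

In two whole demes, however, the number of minus signs is even, so a merger
of exactly $2N-1$ of these $2N$ lineages has rate zero. For lineages in
distinct demes, each such merger has rate $2^{2-2N}$. Thus
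$\omega_{2N}\geq2^{2-2N}$, while $c_0=c_1=\lambda=1$ and $\kappa=2$. By
Theorem \ref{main}(a), the sequence is not collapsible. This completes the
proof of Theorem \ref{main}(c).

Taking $K(x,\cdot)=\delta_{F(x)}$ shows that the second hypothesis of
Theorem \ref{geography}(b) cannot be dropped. Neither can the third. To see
this, replace each site by two copies, and add events at a diverging rate
in which every individual picks its parent uniformly from the two copies of
its site. Coalescence times change by vanishing amounts, so the sequence
still collapses for pairs without being collapsible.

\subsection{Frequent gatherings}\label{section frequent}
Fix $N$ and let $D\to\infty$. Within a deme, each individual replaces each
other one by its offspring at rate $D/2$. Each pair of individuals in
different demes exchange places at rate $D/N$. Then
$$c_0=0,\quad c_1=D,\quad\alpha=2D(N-1)/N,\quad\beta=2D(D-1),
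\quad\lambda\to1-1/N,$$
and Theorem \ref{scattering} applies after a constant change of time.
Outside $\Pi_n$, moves to empty demes occur at a rate of order $D^2$, and
all other transitions at rate $O(D)$. An excursion from $\Pi_n$ thus
contains two mergers with probability $O(D^{-2})$. Excursions begin at rate
$O(D)$, so by (\ref{trace rates}) the limit is Kingman's coalescent. There
is also a consistent limit on the time scale $D^{-2}$, namely pure
scattering. Yet $\alpha\to\infty$. The boundedness of the gathering rates,
which is listed as necessary in Proposition 4.1 of \citet{TV2009}, is
therefore not needed.

Collapse can also occur without any collecting phase. At rate $\varrho$,
choose a source deme uniformly, and replace each individual of the
population, independently with probability $1/2$, by an offspring of a
uniformly chosen member of that deme. At rate $1$ in each deme, replace the
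whole deme by the offspring of one of its members. Let $\varrho\to\infty$
and $\varrho/N\to0$, with $D\geq2$ arbitrary. Then $c_0\to0$ and
$c_1\to1$, while $\alpha$ and $\beta$ are both of order $\varrho$. So
$\eta\to0$ and the sequence is collapsible on the time scale $1/\lambda$,
although condition (ii) of Theorem \ref{scattering} fails.

\subsection{Sporadic mass extinctions}
In the model of \citet[Section 5]{TV2009}, each lineage migrates at rate
$Dm_1$ and mass extinctions occur at rate $e$. In an extinction, each deme
is emptied with a probability $y$ drawn from a law $\Lambda^g$, and the
colonists choose their parents uniformly from $k$ source demes. Formula
(\ref{trace rates}) yields a description of the measure $\Xi$, which is
left implicit there in general.

Let $\Theta_1,\ldots,\Theta_k$ be independent copies of the partition of
$[N]$ produced by the limiting scattering phase, started from all the
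members of one deme. Let $X$ be the ranked list of the numbers $y|C|/(kN)$,
where $C$ runs over the blocks of $\Theta_1,\ldots,\Theta_k$. Then, in the
original unit of time,
$$\Xi(dx)=2m_1\,\mbE\Big[\sum_{C\in\Theta_1}\frac{|C|^2}{N^2}\Big]\delta_0(dx)
+e\,|x|_2^2\,\mbP[X\in dx].$$
Indeed, migration brings a given pair into a common deme at limiting rate
$2m_1$, and the incoming lineage lands on a uniform site. This gives the
first term. At an extinction, each lineage is affected independently with
probability $y$, and then picks one of the $kN$ possible parents. The
scattering of the chosen parents is the restriction of the scattering of
all $kN$ of them, so the outcome is an $X$-merger.

\end{document}
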